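# Dense scattering in the N-body problem in the plane and in space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hyperbolic scattering of $N\ge3$ Newtonian bodies in $\mathbb R^d$, $d\ge2$. Two masses are arbitrary, the others are small, and one is much smaller than the rest. We exclude an arbitrarily small neighborhood of the incoming velocities for which the two heavy bodies travel together. Every remaining choice of incoming velocities is joined to every choice of outgoing velocities with the same energy and momentum, possibly through regularized binary collisions. For almost every incoming choice, collision-free solutions alone reach an open dense set of full measure. This answers Montgomery's question on the density of a scattered beam for an open set of masses, for every $N$ and $d$.

## 1. Introduction

### 1.1. Statement of the main result

Consider $N=n+1\ge3$ bodies in $\mathbb R^d$, $d\ge2$, with masses $m_0,\dots,m_n$ and center of mass at the origin. Choose units with $m_1+m_2=1$ and put
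$$\|q\|^2=\frac1{m_1m_2}\sum m_i|q_i|^2,\qquad U(q)=\frac1{m_1m_2}\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad r_{ij}=|q_i-q_j|.$$
Newton's equations are $\ddot q=\nabla U(q)$. Any positive energy can be scaled to $1/2$. Let $S$ be the set of unit vectors with pairwise distinct components, and let
$$S_\gamma=\{a\in S:\ |a_1-a_2|\ge\gamma\}.$$

**Definition 1.1.** A solution *joins* $a\in S$ to $b\in S$ if $\dot q(t)\to a$ as $t\to-\infty$ and $\dot q(t)\to b$ as $t\to+\infty$. The *image of the beam* $a$ is the set of all $b$ joined to $a$ by a collision-free solution.

A *regularized solution* may have binary collisions involving body $0$, continued as in Appendix A.1.

**Theorem 1.** *For all $N\ge3$, $d\ge2$ and $0<\gamma<1/2$ there is $\delta>0$ with the following property. For every $\lambda\in(0,\delta)$ there is $\mu_*>0$ such that, whenever*
$$m_1,m_2\ge\gamma,\qquad \lambda\le m_3,\dots,m_n\le\delta,\qquad 0<m_0<\mu_*,$$
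*the following hold.*

*(a) Every $a\in S_\gamma$ is joined to every $b\in S$ by a regularized solution.*

*(b) For almost every $a\in S_\gamma$, the image of the beam $a$ contains an open dense subset of $S$ of full measure.*

**Remark 1.2.** The bounds on the masses do not depend on $b$. The outgoing energy may be shared in any way, and any group of bodies may leave with arbitrarily small relative velocities. This uniformity is what gives density for fixed masses.

**Remark 1.3.** We do not treat comparable masses, or beams with $|a_1-a_2|<\gamma$.

### 1.2. Motivations

#### 1.2.1. The image of a beam

Maderna and Venturelli asked which pairs of limit configurations are joined by a solution that is hyperbolic at both ends [MV1, Question 2]. Whether a beam has dense image is the fourth of Montgomery's four open questions [Mon]. For two bodies the answer is yes. In [MV3] even the density of the set of joined pairs is recorded as unknown for three bodies.

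The closest earlier result is due to Duignan, Moeckel, Montgomery and Yu [DMMY], who prove that the image of a generic beam has nonempty interior. Global results concern other settings: the isosceles problem [Moe], the planar restricted problem with periodic primaries [Y], and planar strong force potentials [LY].

#### 1.2.2. Messengers and collision chains

Following Gerver [G], Xue and Dolgopyat [XD] let a light body shuttle between distant centers. They model its close encounters by elastic collisions. Their key observation is that near-collisions allow the next encounter to be prescribed, so that a long sequence of trips transfers energy in a controlled way. They use this to produce a singularity. We use it to produce a prescribed scattering outcome.

Our messenger makes about $m_0^{-1/2}$ trips, and we select the encounters by minimization instead of invariant cones. Variational shadowing of collision chains is due to Bolotin and MacKay [BM, B]; see also the point billiards of [FKM]. The action distance and its limits at infinity come from [MV2], and the dyadic straightness estimate follows [LYZ]. Removing collisions by averaging is Marchal's idea [Mar].

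### 1.3. Plan of the paper

Section 2 derives Theorem 1 from three lemmas. Section 3 collects a priori bounds. Sections 4, 5 and 6 prove the lemmas, working at the scale of the whole orbit, of one trip, and of one encounter. Appendix A contains the facts about Kepler motion.

## 2. Proof of the main theorem

### 2.1. Idea of the proof

We minimize the action among paths on which body $0$ touches the other bodies in a prescribed order. The number of touches is large enough to keep the minimizer from drifting to infinity, and small enough to make total collision unfavorable. We then show that every touch deflects body $0$ by a definite angle. Finally we replace the touches by exact near-collision arcs and minimize again.

### 2.2. Main ingredients

Bodies $1,2$ are the *primaries*, bodies $3,\dots,n$ are *small*, and all of these are *massive*. Body $0$ is the *messenger*.

Let $x_i$ and $z$ be the positions of the massive bodies and of the messenger, relative to the center of mass of the massive bodies. From now on $b_i$ and $b_0$ denote the corresponding components of a velocity $b$. Put $y=x_2-x_1$. In Jacobi coordinates $q=(y,x',\varepsilon z)$, and
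$$\|q\|^2=|y|^2+\|x'\|^2+\varepsilon^2|z|^2,\qquad \varepsilon^2\asymp m_0,\qquad \|x'\|^2\asymp\sum_{j\ge3}m_j|x_j-m_1x_1-m_2x_2|^2 .$$

We write $\langle t\rangle=1+|t|$. Throughout, $\varepsilon$ is small depending on $\lambda$, and $T$ is large depending on all other data. Put
$$A(q)=\int\Big(\tfrac12\|\dot q\|^2+\tfrac12+U(q)\Big)dt .$$
Let $D(q,q')$ be the infimum of $A$ over paths of any duration from $q$ to $q'$. For a path from $-Ta$ to $Tb$ put
$$F(q)=A(q)-D(-Ta,0)-D(0,Tb).$$

Minimizers in the closed classes below exist by the direct method, since $A$ bounds the duration and the $H^1$ norm and is weakly lower semicontinuous. We also use two published results.

- **Marchal's theorem** [Mar, Ch, FT]. For $d\ge2$, an action minimizer with fixed endpoints and duration has no collision at interior times.
- **Regularity at infinity** [DMMY]. The initial conditions of solutions whose velocities have pairwise distinct limits as $t\to+\infty$ form an open set. The limit velocity is an analytic function on this set.

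### 2.3. Chains and itineraries

A *chain* with word $(i_1,\dots,i_L)$ is an $H^1$ path from $-Ta$ to $Tb$ with times $t_1\le\dots\le t_L$ such that $z(t_k)=x_{i_k}(t_k)$. These times are *touches*, and the intervals between them are *legs*. The word has a *turn* at $i_k$ if $i_{k-1}\ne i_{k+1}$. Its *length* at a configuration is $\sum r_{i_ki_{k+1}}$.

A turn through three aligned bodies might give no deflection. To prevent this we offer several words, arranged so that the shortest one is safe. For a small body $j$ there are three *detours*, each preceded by the letter $2$:

| detour | no turn at |
|---|---|
| $1\,j\,1\,j\,1\,2\,j\,2\,j\,2\,1$ | $j$ |
| $1\,j\,2\,j\,2\,j\,1\,2\,1\,2\,1$ | $2$ |
| $1\,2\,1\,2\,j\,1\,j\,1\,j\,2\,1$ | $1$ |

The length of a detour is
$$4(r_{12}+r_{1j}+r_{2j})-2r',\tag{2.1}$$
where $r'$ is the side opposite the vertex with no turn. There are also two *switches*,
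$$1\,j\,2\,j\,2\,j\,1\,j\qquad\text{and}\qquad 1\,2\,j\,1\,j\,1\,j\,1\,j .$$
The length of the first minus that of the second is
$$3(r_{2j}-r_{1j})-r_{12}.\tag{2.2}$$

Let $K=2\lceil\delta^{-1/4}\rceil$. A *period* consists of $K$ legs $1\,2\,1\cdots2\,1$ followed by one detour for each small body. A *block* is a word alternating between two letters, called its *edge*. Our words consist of the following parts, consecutive parts sharing a letter:

1. a block $B_1$ on the edge $\{1,2\}$, with $\lambda/\varepsilon+O(1)$ legs;
2. $\chi_1/(K\varepsilon)+O(1)$ periods;
3. a block $B_2$ on the edge $\{1,2\}$, with $(\chi_2+\lambda)/\varepsilon+O(1)$ legs;
4. optionally, a switch and a block $B_3$ on an edge $\{1,j\}$, with $\lambda/\varepsilon+O(1)$ legs.

The edge $\{i,i'\}$ of the last block comes with a unit vector $\nu$, the expected direction of $x_{i'}-x_i$. Exchanging $i$ and $i'$ reverses $\nu$, so we may assume
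$$\big(b_0-\tfrac12(b_i+b_{i'})\big)\cdot\nu\le0.\tag{2.3}$$
We take $i'$ as the last letter. The first letter is chosen by the same rule in reversed time, with $-a$ in place of $b$ and $a_1-a_2$ as the expected direction of $y$.

An *itinerary* is a choice of all these data, with the detours and the switch left free. Given an itinerary and a radius $R_0$, we consider all its chains that meet the ball $\|q\|\le2R_0$. Such a chain is *almost minimal* if its action is within $\varepsilon^{3/2}$ of the minimum.

### 2.4. Asymptotic analysis

**Lemma 2.1.** *There are $\delta,c_0>0$, depending only on $N,d,\gamma$, with the following property. For $a\in S_\gamma$ and $b\in S$ one can choose an itinerary with $c_0\le\chi_1\le2\pi$ and $0\le\chi_2\le1$, and a radius $R_0\in[10/\gamma,1/c_0]$, such that*

*(i) either $b_{i'}-b_i$ has direction $\nu$ and length at least $c_0$, or $\varepsilon|b_0|\ge c_0$.*

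*Moreover, every almost minimal chain satisfies:*

*(ii) $F\le-c_0$, and some touch of a period lies in the ball $\|q\|\le R_0$;*

*(iii) $|y|\ge c_0$ from the first touch to the end of $B_2$, and $r_{1j}\ge\max(c_0,3|y|)$ during the switch and $B_3$;*

*(iv) at the first and last touches, the edge makes an angle at most $\pi/3$ with its expected direction.*

Put the time origin at the touch in (ii). Add two auxiliary legs by setting $t_0=2t_1-t_2$ and $t_{L+1}=2t_L-t_{L-1}$. Let $\omega_k^-$ and $\omega_k^+$ be the means of $\dot z-\dot x_{i_k}$ over the legs before and after $t_k$.

**Lemma 2.2.** *Every almost minimal chain satisfies the following, with constants depending only on $N,d,\gamma,\lambda$.*

*(a) The massive bodies satisfy $r_{ij}(t)\ge c\langle t\rangle^{2/3}$ at all times.*

*(b) $|t_k|\le C/\varepsilon$ and $t_{k+1}-t_k\asymp\varepsilon\langle t_k\rangle^2$.*

*(c) $|\omega_k^\pm|\asymp1/(\varepsilon\langle t_k\rangle)$ and $\angle(\omega_k^-,\omega_k^+)\ge c$.*

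**Lemma 2.3.** *There is a regularized solution of energy $1/2$ from $-Ta$ to $Tb$ with $F\le0$, on which the massive bodies stay at distance at least $c$ from one another. It passes through a point of the ball $\|q\|\le2R_0$ at which all mutual distances are bounded below independently of $T$.*

### 2.5. Construction of the scattering orbit

*Proof of Theorem 1.* Fix the masses, $a$ and $b$. Put the time origin at the point given by Lemma 2.3, and let $T\to\infty$ along a sequence for which the initial states converge. The massive bodies remain separated, so by Appendix A.1 the solutions converge to a regularized solution defined on $\mathbb R$.

By Lemma 3.3(a) below, $q(t)=tb+O(t^{2/3})$ as $t\to+\infty$. Hence $\ddot q=O(t^{-2})$ and $\dot q\to b$. Likewise $\dot q\to a$ as $t\to-\infty$. This proves (a).

Let $m=dn$, so that $\dim(S\times S)=2m-2$. The pair of limit velocities is a smooth function on the open set of regularized states whose orbits are hyperbolic at both ends. Collision states of energy $1/2$ form manifolds of dimension $2m-d-1\le2m-3$. So the pairs joined through a collision form a null set.

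Thus collision-free solutions join almost every pair in $S_\gamma\times S$. By Sard's theorem almost every such pair is a regular value, and is therefore an interior point of the set of joined pairs. By Fubini's theorem, the slice of this interior over almost every $a$ is open and of full measure, hence dense. ∎

## 3. A priori bounds

In this section constants do not depend on $\delta,\lambda,\varepsilon,a,b,T$ unless stated.

**Lemma 3.1.** *Take a path of duration $u$ and a set of bodies of total mass $m$. One can displace these bodies by at most $u^{2/3}$, keeping the endpoints, so that the kinetic action plus the potential terms involving them is at most the old kinetic action plus $Cmu^{1/3}$.*

*Proof.* Displace each body by $\varphi(t)\zeta$, where $\varphi=\min(t,u-t)^{2/3}$ and the vectors $\zeta$ are independent and uniform in the unit ball. Terms linear in $\zeta$ have mean zero. The mean of $|x+\varphi\zeta|^{-1}$ is at most $C/\varphi$, and $\int(\dot\varphi^2+1/\varphi)\le Cu^{1/3}$. Recentering only lowers the kinetic energy. ∎

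Applied to a segment, this gives
$$\|q-q'\|\le D(q,q')\le\|q-q'\|+C\|q-q'\|^{1/3}.\tag{3.1}$$

**Lemma 3.2.** *Suppose that $\int_0^u|\dot f-e_u|^2\le H+Cu^{1/3}$ for $0<u\le\ell$ and some vectors $e_u$. Then $\int_0^u|\dot f-e_\ell|^2\le C'(H+u^{1/3})$.*

*Proof.* For $u\le u'\le2u$ we have $u|e_u-e_{u'}|^2\le C(H+u^{1/3})$. Sum the resulting geometric series. ∎

**Lemma 3.3.** *Let $F(q)\le0$ and $\|q(0)\|\le R$. The following hold for $t\ge0$, with constants that may depend on $R$.*

*(a) $\int_0^t\|\dot q-b\|^2\le C\langle t\rangle^{1/3}$ and $\|q(t)-tb\|\le C\langle t\rangle^{2/3}$.*

*(b) If $t\ge C$ and $r_{1j}\ge\vartheta\|q\|$ after time $t$, then the messenger makes at most $Ct^{-1/3}/(\vartheta\varepsilon)$ trips from body $1$ to body $j$ after time $t$.*

*(c) If $t$ is a touch, then $\varepsilon|b_0|\le C\langle t\rangle^{-1/3}+C\varepsilon\lambda^{-1/2}$.*

*The same holds in reversed time. Part (a) also holds for a minimizer from $q(0)$ to $Tb$.*

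*Proof.* By the triangle inequality, the action of the part $t\ge0$ exceeds the distance between its ends by at most $2D(0,q(0))$. The same is then true of each subarc. Write $q(t)-q(0)=\ell_te_t$ with $\|e_t\|=1$. By (3.1),
$$\tfrac12\int_0^t\|\dot q-e_t\|^2\le A(q|_{[0,t]})-\ell_t\le C+C\ell_t^{1/3}.$$
By Cauchy–Schwarz this forces $\ell_t\le C\langle t\rangle$. Lemma 3.2 now gives (a), since the final direction is $b+O(1/T)$.

By (a), the curve $q/\|q\|$ has length at most $Ct^{-1/3}$ on $[t,2t]$, and hence on the whole tail after $t$. The same bound holds for the variation of $\varepsilon(z-x_1)/\|q\|$. Each trip contributes at least $\vartheta\varepsilon$ to this variation, which proves (b).

At a touch $|z|\le C\lambda^{-1/2}\|q\|$, so (a) gives (c). ∎

We also need a quantitative form of Marchal's argument. Let $A_0$ be the action of the massive bodies alone, and put $\varphi(t)=\min\big(1,(2-2|t|)^{2/3}\big)$.

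**Lemma 3.4.** *Given $H$ and a lower bound for $m_i,m_j$, there is $\theta>0$ with the following property. Let a path on $[-1,1]$ satisfy $\int|\dot x_i-\dot x_j|^2\le H$. Suppose that displacing body $j$ by $\varphi\zeta$, $|\zeta|\le1$, never lowers $A_0$ by more than $H|\zeta|+\theta$. Then $r_{ij}(0)\ge\theta$.*

*Proof.* Averaging over the unit ball, as in Lemma 3.1, bounds the integral of the potential terms involving $j$ by a constant.

Now let $\zeta$ range over a two-dimensional plane, with the Poisson density $s/\big(2\pi(|\zeta|^2+s^2)^{3/2}\big)$. The Poisson formula in a half-space of $\mathbb R^3$ gives
$$\mathbb E\,\frac1{|x+\varphi\zeta|}=\frac1{\sqrt{|x_\parallel|^2+(|x_\perp|+\varphi s)^2}}\le\frac1{\sqrt{|x|^2+\varphi^2s^2}}.$$
So no potential term increases on average. The term $1/r_{ij}$ decreases by at least $c/s$ where $|t|\le1/2$ and $r_{ij}\le s$.

The event $|\zeta|>1$ has probability at most $s$, and $\mathbb E(|\zeta|;\,|\zeta|\le1)\le Cs\log(1/s)$. Averaging the hypothesis over $|\zeta|\le1$ therefore gives
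$$\big|\{|t|\le\tfrac12:\ r_{ij}\le s\}\big|\le Cs^2\log(1/s)\qquad(\theta\le s\le\tfrac12).$$

Suppose $r_{ij}(0)<\theta$. For $k\ge k_0$ with $2^{-k}\ge2\theta$, the distance $r_{ij}$ reaches $2^{-k}$ within time $Ck4^{-k}$. Its passage from $2^{-k-1}$ to $2^{-k}$ then contributes at least $c/k$ to $\int|\dot x_i-\dot x_j|^2$. For small $\theta$ the sum exceeds $H$. ∎

**Corollary 3.5.** *In Lemma 3.3, massive bodies satisfy $r_{ij}(t)\ge c|t|^{2/3}$ for $|t|\ge1/c$. Here $c$ may depend on $\lambda$, except for the pair of primaries.*

*Proof.* Let $t>0$. If $|b_i-b_j|t^{1/3}$ is large, use Lemma 3.3(a). Since $T$ is large, this covers the last half of the path.

Otherwise $\int_{t/2}^{3t/2}|\dot x_i-\dot x_j|^2\le Ct^{1/3}$. On this interval $A$ is within $C$ of its minimum. By Lemma 3.1 for the messenger, $A_0$ cannot be lowered by more than $C+C\varepsilon^2t^{1/3}$. Rescale time by $t/2$ and lengths by $(t/2)^{2/3}$, and apply Lemma 3.4. ∎

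## 4. The averaged problem

We prove Lemma 2.1 by contradiction. If it fails, there is a sequence of counterexamples with $c_0,\delta\to0$, with $\varepsilon$ as small as we wish relative to $\lambda$, and with $T$ as large as we wish. Passing to a subsequence, assume that
$$-a\to(p_-,v_-,\beta_-),\qquad b\to(p_+,v_+,\beta_+)$$
in the coordinates $(y,x',Z)$, where $Z=\varepsilon z$. Put
$$c_\pm=\sqrt{1-\|v_\pm\|^2}\ge|p_\pm|,\qquad s=|p_-|\ge\gamma,\qquad e=p_-/s .$$
We use the functions $g_c$ and $\mathcal B_c$ of Appendix A.3.

### 4.1. The cost of the two ends

By (3.1), along a subsequence the functions $D(\cdot,Tb)-D(0,Tb)$ converge locally uniformly to a function $u_+$. Define $u_-$ in the same way from $-Ta$.

**Lemma 4.1.** *We have $u_\pm=h_\pm(y)-v_\pm\cdot x'-\beta_\pm\cdot Z$, where $h_\pm(0)=0$ and $|\nabla h_\pm|^2=|p_\pm|^2+2/|y|$ almost everywhere. If $p_\pm\ne0$, then $h_\pm(y)=\mathcal B_{|p_\pm|}(|y|,\angle(y,p_\pm))$. If $p_+=0$, then $-2\sqrt{2|y|}\le h_+\le0$, with equality on the left along some ray.*

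*Proof.* By Lemma 3.1 for bodies $0,3,\dots,n$, the distance $D$ converges locally uniformly to the action distance of the potential $1/|y|$.

Minimizers from a given point to $Tb$ subconverge to a ray along which $u_+$ decreases by exactly the limit action. This ray is minimizing. By Lemma 3.3(a), its $(x',Z)$ part has constant velocity $(v_+,\beta_+)$, and its $y$ part is a Kepler orbit with limit velocity $p_+$. The function $u_+$ is locally Lipschitz for $y\ne0$. Where it is differentiable, its gradient is minus the initial velocity of the ray. This gives the first assertion.

For $p_+\ne0$, two Kepler orbits with limit velocity $p_+$ start at a generic point. One sweeps an angle greater than $\pi$ and is not minimizing. The other is the gradient line of $\mathcal B_{|p_+|}$. This identifies $h_+$.

For $p_+=0$, the lower bound follows from the gradient identity. The ray from the origin is radial, in some direction $e_+$, and gives equality. The zero energy distance from $y$ to $\rho e_+$ is $2\sqrt2\,\big|\sqrt\rho-\sqrt{|y|}\,e^{i\theta/2}\big|$, where $\theta=\angle(y,e_+)$. Letting $\rho\to\infty$ gives $h_+(y)\le-2\sqrt{2|y|}\cos(\theta/2)\le0$. The proof for $u_-$ is the same. ∎

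### 4.2. Model paths

A *model path* consists of an $H^1$ curve $y$ on three consecutive intervals, possibly trivial, and a positive measure $d\chi$ such that $|y|\,d\chi=f\,dt$ with $f\in L^2$. The measure represents $\varepsilon$ times the number of legs. The *content* of a piece is its $d\chi$-measure.

Let $y_0,\dots,y_3$ be the successive endpoints, and write $r_k=|y_k|$. Put
$$\mathcal A_c=\int\Big(\tfrac12\big(|\dot y|^2+f^2+c^2\big)+\frac1{|y|}\Big)dt,$$
$$\mathcal G=h_-(y_0)+\mathcal A_{c_-}(\text{first})+\mathcal A_1(\text{middle})+\mathcal A_{c_+}(\text{last})+h_+(y_3).$$
There are three cases:

- **Case 1:** $p_+\ne0$.
- **Case 2:** $p_+=0$ and $\beta_+\ne0$.
- **Case 3:** $p_+=\beta_+=0$.

**Lemma 4.2.** *There are $\chi_1,h,\sigma,R_0>0$ and $\chi_2\ge0$, with $\chi_2>0$ in Cases 1 and 3, such that:*

*(a) Some smooth model path with $y\ne0$, trivial first piece, and contents $\chi_1,\chi_2$ on the other two pieces has $\mathcal G<-h$.*

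*(b) Suppose a model path has $\mathcal G\le-h$ and middle content at least $\chi_1-\sigma/2$. Then $y$ never vanishes and $\angle(y_0,e)<\pi/3$. In Case 1, $\angle(y_3,p_+)<\pi/3$. In Case 2, $\angle(y_3,e)<\pi/3$. If $p_+=0$ or the last content is at least $\chi_2/2$, then $r_2<R_0$.*

*Proof in Cases 1 and 3.* Take $\chi_1=1.68\pi$, $\chi_2=0.04\pi$ and $\sigma=0.01$.

Choose $y_0,y_3$ of small norm $r$ with $h_-(y_0),h_+(y_3)\le-2\sqrt{2r}$. Let $(y/|y|,\chi)$ follow a shortest geodesic of $S^{d-1}\times\mathbb R$ between them, with total content $1.72\pi$. Its length $\Phi$ is at most $\pi\sqrt{1+1.72^2}<2\pi$. In the sector over this geodesic use the Kepler parabola. Then
$$\mathcal G\le-4\sqrt{2r}\,\big(1-\sin(\Phi/4)\big)+O(r^{3/2})<0 .$$
This gives (a) for some $h>0$.

For (b), put $\theta_0=\angle(y_0,e)$. Put $\theta_3=\angle(y_3,p_+)$ in Case 1 and $\theta_3=0$ in Case 3. By (A.3) with constant angle, the first two terms of $\mathcal G$ sum to at least $-g_1(\sqrt{r_1}\cos(\theta_0/2))$. The last two sum to at least $-g_1(\sqrt{r_2}\cos(\theta_3/2))$. If $y$ vanishes on the first or last piece, the corresponding bound holds with the angle replaced by $\pi$.

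Suppose $\theta_0+\theta_3\ge\pi/3$. The middle content exceeds $5\pi/3$, so in (A.3) we may let the angle run from $\theta_0$ to $2\pi-\theta_3$. This gives $\mathcal G\ge0$. If $y$ vanishes on the middle piece, that piece costs at least $g_1(\sqrt{r_1})+g_1(\sqrt{r_2})$, and again $\mathcal G\ge0$.

Finally, the first three terms sum to at least $\mathcal B_1(r_2,\pi)=r_2$. The last two sum to at least $-3\sqrt{r_2}$ if $p_+=0$. If the last content is at least $\chi_2/2$, they sum to at least
$$\mathcal B_{c_+}(r_2,\chi_2/2)\ge-r_2\cos(\chi_2/2)-3\sqrt{r_2}.$$
So $r_2$ is bounded.

*Proof in Case 2.* Put $\psi=\arccos s$, $\chi_1=\pi/2-\psi+\sigma$ and $\chi_2=0$. Let $\mathcal K(\theta)$ be the open cone of half-angle $\theta$ about $e$; it does not contain $0$. We first show that a path which leaves $\mathcal K(\pi/3)$ has $\mathcal G\ge-C$, with $C$ independent of $\sigma$.

Fix a small $\alpha>0$. Let $I_1$ and $I_2$ be the sums of the first two and the first three terms of $\mathcal G$. By (A.4),
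$$I_1\ge\mathcal B_s(r_1,0)\ge\mathcal B_1\big(r_1,\max(\psi-\alpha,0)\big)-C_\alpha.\tag{4.1}$$
By (A.3), it follows that $I_2\ge\mathcal B_1(r_2,\pi/2-\alpha)-C_\alpha$.

Suppose the first piece contains a point outside $\mathcal K(\pi/12)$, of norm $r'$. Then
$$I_1\ge-sr'\cos\tfrac\pi{12}-3\sqrt{r'}+s|r'-r_1|\ge-sr_1\cos\tfrac\pi{24}-C\ge\mathcal B_1(r_1,\psi+\alpha)-C.$$
Suppose instead that the first piece stays in $\mathcal K(\pi/12)$ and the middle piece leaves $\mathcal K(\pi/6)$. Then the middle piece passes through $0$, or has length at least $\pi/2-\psi+2\alpha$ in $S^{d-1}\times\mathbb R$. In both situations $I_2\ge\mathcal B_1(r_2,\pi/2+\alpha)-C$. Hence
$$\mathcal G\ge r_2\sin\alpha-6\sqrt{r_2}-C\ge-C'.$$

In the remaining situation $y_2\in\mathcal K(\pi/6)$, and the last piece contains a point outside $\mathcal K(\pi/3)$, of norm $r'$. Then
$$\mathcal G\ge-r_2\sin\alpha-3\sqrt{r_2}-C+\tfrac12c_+\max(r_2,r')-3\sqrt{r'}\ge-C',$$
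provided $\alpha<c_+/8$. Here $c_+=|\beta_+|>0$. Choose $h>C'$.

For (a), first take $\sigma=0$ and let $y$ move on the ray through $e$. In the polar coordinates $(|y|,\chi)$, follow at unit speed the segment from $(\rho,0)$ to $\big(\max(\rho\sin\psi,\sqrt\rho),\,\pi/2-\psi\big)$. Its action is $s\rho+O(1)$ if $s<1$, and $\rho+\frac12\log\rho+O(1)$ if $s=1$. Since
$$h_-(\rho e)=-s\rho-s^{-1}\log\rho+O(1)\qquad\text{and}\qquad h_+\le0,$$
we get $\mathcal G<-h$ for large $\rho$. This persists for small $\sigma>0$.

With this $\sigma$ fixed, use (4.1) with $\alpha=\sigma/4$. It gives $\mathcal G\ge r_2\sin(\sigma/4)-6\sqrt{r_2}-C$, so $r_2$ is bounded. ∎

### 4.3. Proof of Lemma 2.1

Use the constants of Lemma 4.2, enlarging $R_0$ if necessary. In Cases 1 and 2 the word ends with $B_2$. The expected direction of $y$ is that of $b_2-b_1$ in Case 1, and $e$ in Case 2.

In Case 3 choose the small body $j$ maximizing $m_j|b_j-b_1|^2$. This quantity is bounded below. Add the switch and $B_3$, with $b_j-b_1$ as the expected direction of $x_j-x_1$. In all cases (i) holds eventually.

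**Step 1. Upper bound.** We realize the path of Lemma 4.2(a) by chains. Move the primaries according to $y$. Keep the small bodies at bounded distance on the middle piece, so that $x'\to0$ there, and give $x'$ the velocity $v_+$ on the last piece. By Lemma 3.1 their potential contributes $o(1)$.

Space the legs of the periods and the first $\chi_2/\varepsilon$ legs of $B_2$ evenly with respect to $\chi$, and let $z$ be linear on each. The detours form a fraction $O(1/K)$ of the legs and have bounded length. So the messenger's kinetic action tends to $\frac12\int f^2$.

The remaining $O(\lambda/\varepsilon)$ legs have length $O(\lambda^{-1/2})$. Perform them in two pauses of duration $\sqrt\lambda$, at cost $o(1)$. Apply Lemma 3.1 to the messenger on every leg, at total cost $O(\varepsilon^{4/3})$. Finally attach minimizers at both ends.

By Lemma 4.1, $F\to\mathcal G$. These chains meet the ball by Lemma 4.2(b). Hence almost minimal chains eventually have $F<-h$.

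**Step 2. Limits of almost minimal chains.** Take a sequence of them, with $\|q(0)\|\le2R_0$. By Lemma 3.3 a subsequence converges locally uniformly and weakly in $H^1_{\rm loc}$. Let $\chi(t)$ be the limit of $\varepsilon$ times the number of legs between the primaries completed by time $t$, excluding those in detours. By Lemma 3.3(b), $\chi(-\infty)=0$.

On any bounded interval $I$ the lengths of the legs give
$$\int_I|\dot Z|\ge\min_I|y|\cdot d\chi(\operatorname{int}I)-o(1).$$
Thus $|y|\,d\chi=f\,dt$, and the messenger's kinetic action is at least $\frac12\int f^2$ in the limit.

Consider the periods performed while $\|x'\|\ge c$. The curve $Z$ travels at least $c\varepsilon/\sqrt\delta$ in each, and there are $1/(K\varepsilon)$ periods per unit content. Since $K\sqrt\delta\to0$, we get $x'=Z=0$ on the support of the content of the periods.

Let $\tau_0$ and $\tau_3$ be the limits of the first touch and of the end of $B_2$. Put
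$$\tau_1=\sup\{t:\chi(t)=0\},\qquad \tau_2=\inf\{t:\chi(t)\ge\chi_1\}.$$
The time $\tau_2$ is finite. In Case 1 this follows from Lemma 3.3(b) and $\chi_2>0$. In Case 2 it follows from Lemma 3.3(c). In Case 3, Lemma 3.3(b) with $\vartheta=c/\sqrt\delta$ shows that the periods after a fixed time have content $O(K\sqrt\delta)$.

The limit has $x'=Z=0$ at $\tau_2$ and at $\tau_1$, and $Z=0$ at $\tau_0$ and $\tau_3$, whenever these times are finite. If $\tau_0=-\infty$ then $\beta_-=0$. If $\tau_3=\infty$ then $\beta_+=0$. If $\tau_1=-\infty$ then $v_-=\beta_-=0$. Replace infinite times by arbitrarily distant finite ones, keeping their order.

The four times now define a model path. By lower semicontinuity, Lemma 4.1, and completing the square in $\dot x'$,
$$\liminf F\ge\mathcal G+\tfrac12\int_{\tau_2}^{\tau_3}\|\dot x'-v_+\|^2 .\tag{4.2}$$
So Lemma 4.2(b) applies. It gives $\|q(\tau_2)\|<R_0$, and hence (ii).

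It also shows that $y\ne0$ between $\tau_0$ and $\tau_3$. With Corollary 3.5, this gives the first part of (iii). Finally it gives (iv) for the first touch, and for the last touch in Cases 1 and 2. If one of these touches escapes to infinity, its direction is supplied by Lemma 3.3(a) instead.

**Step 3. The small body in Case 3.** We claim that at any times after the end of $B_2$ we have $x'/\|x'\|\to v_+$ and $\|x'\|\ge c\|q\|$. For times tending to infinity this is Lemma 3.3(a). So assume $\tau_3<\infty$. Since $y\ne0$ and $\chi_2>0$, we have $\tau_3>\tau_2$.

Cut the chain at the end of a period, at a time tending to $\tau_2$ where the remaining content of the periods is $o(1)$. At cost $o(1)$, bring the small bodies to bounded distance and finish these periods. Then realize the last piece of the model path as in Step 1, after approximating it by a smooth one. This competitor has $\dot x'=v_+$.

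By almost minimality, the outgoing half of the original chain costs no more in the limit. Now apply the estimate behind (4.2) to this half, up to an arbitrary time $t\ge\tau_3$. It shows that $\int_{\tau_2}^t\|\dot x'-v_+\|^2=0$. So $x'(t)=(t-\tau_2)v_+$, which proves the claim.

The map $x'\mapsto\sqrt{m_j}\,(x_j-m_1x_1-m_2x_2)$ is linear and bounded, and its value at $v_+$ is bounded away from zero. So $x_j-x_1$ has the expected direction up to $o(1)$, and $r_{1j}/\|q\|\to\infty$. This completes (iii) and (iv).

Thus every sequence of almost minimal chains has a subsequence satisfying the lemma with fixed constants, a contradiction. ∎

## 5. Individual legs

We prove Lemma 2.2. From now on constants may depend on $\lambda$. Write $T_k=t_{k+1}-t_k$, and call $\frac12\varepsilon^2\int|\dot z|^2$ the *cost* of an interval.

Except in Section 5.3, we keep the massive bodies fixed, modify $z$, and then apply Lemma 3.1 to the messenger. If boundedly many legs inside $|t|\le C/\varepsilon$ are modified, the action increases by at most the change of cost plus $C\varepsilon^{5/3}$. The modified chains still meet the ball of radius $2R_0$.

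### 5.1. Bounded times

By Lemma 2.1(i) and Lemma 3.3(b),(c), half of the first block and half of the last block lie in $|t|\le C$. So does everything between these blocks. During each block, its edge has length $\asymp\langle t\rangle$.

Let $I$ be an interval between two touches in a bounded time range. Consider a word with boundedly many letters and the correct first and last letters, and let $\ell$ be its length at the start of $I$. The massive bodies move by $O(|I|^{1/2})$ during $I$. By Cauchy–Schwarz for the lower bound and a polygonal path for the upper bound, the least cost of following this word lies between
$$\frac{\varepsilon^2}{2|I|}\big(\ell-C|I|^{1/2}\big)_+^2\qquad\text{and}\qquad\frac{\varepsilon^2}{2|I|}\big(\ell+C|I|^{1/2}\big)^2 .\tag{5.1}$$

A *cell* is a round trip in a block, or a period. Each block, and the string of periods, has $\asymp1/\varepsilon$ cells in $|t|\le C$. Their total duration and total cost are bounded.

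So many cells have duration at most $C\varepsilon$, and hence cost at least $c\varepsilon$. We can delete such a cell by letting $z$ follow the body at which the cell starts, which costs only $O(\varepsilon^2)$. Many cells also have cost at most $C\varepsilon$, and hence duration at least $c\varepsilon$. We can run two cells in the time of such a cell, at cost $C\varepsilon$. Almost minimality therefore gives an exchange principle:

> **(E)** A local modification that adds one cell to a block, or to the string of periods, raises the action by at least $c\varepsilon$. One that removes a cell lowers it by at most $C\varepsilon$.

Doubling a cell and using (5.1), we see that each cell in a bounded time range has duration at most $C\varepsilon$. Deleting it shows that its cost is at most $C\varepsilon$, so its duration is also at least $c\varepsilon$.

The same bounds hold for the switch. Indeed, merge it with the preceding round trip. Adding a round trip to the merged word bounds its duration above. Its duration is bounded below because it contains a round trip. Then (5.1) bounds its cost, and hence bounds the duration of the switch below.

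### 5.2. The end blocks

We treat the last block; the first is symmetric. Dropping the last two touches removes a cell. So by (E) and Lemma 3.1, on every interval $I$ after $t_{L-2}$,
$$\int_I|\dot z-\operatorname{mean}_I\dot z|^2\le C(\varepsilon^{-1}+|I|^{1/3}).$$
The mean over the whole tail tends to $b_0$ as $T\to\infty$. By Lemma 3.2,
$$|z(t_L)-z(t_{L-1})-b_0T_{L-1}|^2\le C\langle t_L\rangle\big(\varepsilon^{-1}+\langle t_L\rangle^{1/3}\big).$$
The vector on the left equals
$$(b_{i'}-b_0)T_{L-1}+(b_{i'}-b_i)t_{L-1}+O(\langle t_L\rangle^{2/3}).$$
In the first alternative of Lemma 2.1(i), its $\nu$-component is at least $ct_L-C$ by (2.3). Hence $t_L\le C/\varepsilon$. In the second alternative, $t_L\le C$.

Next, consider a round trip with middle touch $t_k$, and delete it by letting $z$ follow the other body of the edge. Call that body $l$. Since $\int|\dot x_l-b_l|^2\le C\varepsilon^{-1/3}$, principle (E) gives $\int|\dot z-\dot x_l|^2\le C/\varepsilon$ on these two legs. Hence
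$$T_{k-1},T_k\ge c\varepsilon\langle t_k\rangle^2 .$$

Conversely, straighten the leg after $t_k$ and insert a round trip during its first $u=\min(T_k,\langle t_k\rangle)$ units of time. This costs at most $C\varepsilon^2\langle t_k\rangle^2/u$. By (E), $u\le C\varepsilon\langle t_k\rangle^2$. Since $t_L\le C/\varepsilon$, it follows that $T_k\le C\varepsilon\langle t_k\rangle^2$. This proves (b), and the size estimate in (c), on the legs of the blocks.

It remains to treat the auxiliary leg. Put $W=1/(\varepsilon\langle t_L\rangle)$, so that $W^2T_L\asymp1/\varepsilon$. After $t_L$ the messenger is unconstrained, so Lemmas 3.1 and 3.2 give
$$\int_{t_L}^{t_{L+1}}|\dot z-b_0|^2\le C\varepsilon^{-1/2}.$$
Therefore $\omega_L^+=b_0-b_{i'}+o(W)$.

On $[t_{L-1},t_{L+1}]$, replace $z-x_{i'}$ by the constant speed broken line through $0$ with the same ends. Comparing the $L^2$ norms of $\dot z-b_{i'}$ gives
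$$\sqrt{T_L\big(|\omega_L^-|^2+|\omega_L^+|^2\big)}\le\sqrt{T_L/2}\,\big(|\omega_L^-|+|\omega_L^+|\big)+C\varepsilon^{-1/4}.$$
Thus $|\omega_L^+|/|\omega_L^-|\to1$.

By (2.3) and Lemma 2.1(i), $\omega_L^+\cdot\nu\le o(W)$. The vector $\omega_L^-$ has the direction of $x_{i'}-x_i$ at time $t_{L-1}$. This direction is within $\pi/3+o(1)$ of $\nu$, by Lemma 2.1(iv) at bounded times and Lemma 3.3(a) at large times. So the last deflection is at least $\pi/6-o(1)$.

### 5.3. Separation of the massive bodies

For large $|t|$, part (a) is Corollary 3.5. For bounded $t$, displace a massive body by $\varphi(\cdot-t)\zeta$, as in Lemma 3.4.

Reroute the messenger on each period, switch and remaining leg that meets $[t-1,t+1]$, including the auxiliary legs. There are $O(1/\varepsilon)$ of these, each of duration $\asymp\varepsilon$. By (5.1), each cost increases by at most $C\varepsilon(|\zeta|+\sqrt\varepsilon)$; on an auxiliary leg a segment costs $O(\varepsilon)$.

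So $A_0$ cannot be lowered by more than $C|\zeta|+o(1)$. Lemma 3.4 gives (a).

### 5.4. Deflection angles

By (a), every leg of a period or switch covers a distance $\asymp1$. Its duration and its cost are at most $C\varepsilon$, so its duration is $\asymp\varepsilon$. This completes (b) and the size estimates in (c).

At a touch that is not a turn, the deflection is at least $\pi/2$. Indeed, the direction of the edge changes little over two legs: by continuity at bounded times, and by Lemma 3.3(a) at large times.

By (5.1), each detour and switch of the chain is, up to $o(1)$, the shortest of its alternatives. By (2.1), the vertex with no turn is then opposite the longest side, up to $o(1)$. So at the other two vertices the angle of the triangle is bounded away from $\pi$.

By (2.2), the first switch is used only if $r_{2j}-r_{1j}\le r_{12}/3+o(1)$. In that case the angle at body $1$ is bounded away from $\pi$. The second is used only under the opposite inequality, and then the angle at body $2$ is bounded away from $\pi$. The angle at body $j$ is acute by Lemma 2.1(iii).

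At a turn, the deflection equals $\pi$ minus the angle of the triangle, up to $o(1)$. This proves (c). ∎

## 6. Close encounters

We prove Lemma 2.3. We choose constants in this order: $\kappa$ small, $M$ large, $\Lambda$ large, and then $\varepsilon$ small. Here $o(1)$ refers to $\varepsilon\to0$.

### 6.1. Long arcs

Fix a massive body $i$ and put $\xi=z-x_i$. Let $\eta$ be the orthogonal projection of $q$ onto $\{\xi=0\}$; it merges the messenger and body $i$ at their center of mass. Suppose the massive bodies are separated by at least $c\rho\gg|\xi|$. Then
$$\|q\|^2=\|\eta\|^2+\varepsilon_i^2|\xi|^2,\qquad U=U'(\eta)+\varepsilon_i^2\Big(\frac{m_i+m_0}{|\xi|}+O\big(|\xi|^2/\rho^3\big)\Big).$$
Here $\varepsilon_i\asymp\varepsilon$, $U'$ is the potential of the merged system, and the remainder can be differentiated.

For $R\in[\kappa/2,\,2/(\kappa\varepsilon)]$ put
$$\rho=R^{2/3},\qquad W=\frac1{\varepsilon R},\qquad\tau=\frac\Lambda{W^3}.$$
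We work in a *box*
$$|\xi|\le M^2W\tau,\qquad \|\eta-\eta_0\|\le2\varepsilon^{1/4}\rho,$$
where the bodies of $\eta_0$ are separated by at least $\kappa\rho/2$. Since $W^2\rho\ge c\varepsilon^{-2/3}$,
$$\frac{W\tau}\rho,\quad\frac{\tau^2}{\rho^3},\quad\frac\tau{W\rho^2},\quad\frac{\tau^3/\rho^4}{\varepsilon^2W^2\tau}\quad\longrightarrow0.\tag{6.1}$$

Measure time in units of $\tau$. Measure $\xi$, and the deviation of $\eta$ from uniform motion, in units of $W\tau$. By (6.1), the equations become a $C^2$-small perturbation of free motion for $\eta$ and of Kepler motion for $\xi$, with constant $G=(m_i+m_0)/\Lambda$. Let
$$\Gamma_\kappa=\big\{(\xi^-,\xi^+):\ \kappa\le|\xi^\pm|\le1/\kappa,\ \ \angle(-\xi^-,\xi^+)\ge\kappa\big\}.$$

Take two endpoints in the box whose scaled $\xi$ parts lie in $\Gamma_{\kappa/2}$. By Appendix A.1–A.2 and the implicit function theorem, they are joined in time $2\tau$ by a locally unique regularized solution close to the indirect Kepler arc. We call it the *long arc*.

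The long arc depends smoothly on its endpoints, and the derivatives of its action are the boundary momenta. For collision-free arcs this is the usual first variation formula, and for the others it follows by continuity.

A path has an *encounter* with body $i$ on $J=[s,s+2\tau]$ if, with $R=\|q(s)\|$, it is a long arc on $J$ and
$$\begin{gathered}\kappa\le R\le\frac1{\kappa\varepsilon},\qquad \min_{1\le j<l}r_{jl}(s)\ge\kappa\rho,\\ \|\eta(s+2\tau)-\eta(s)\|\le\varepsilon^{1/4}\rho,\qquad\frac{(\xi(s),\xi(s+2\tau))}{W\tau}\in\Gamma_\kappa .\end{gathered}\tag{6.2}$$

### 6.2. One encounter

Let $I$ be an interval of length $2M\tau$. Prescribe endpoints whose $\eta$ parts are within $\varepsilon^{1/3}\rho$ of $\eta_0$, and whose scaled $\xi$ parts lie in $M\Gamma_{4\kappa}$. Assume that $R\sim\|\eta_0\|$, and that $\eta_0$ satisfies the first line of (6.2) with $2\kappa$ in place of $\kappa$.

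Let $A_{\rm lin}$ be the action of the uniform motion of $\eta$ in the potential $U'$.

**Lemma 6.1.** *(a) These endpoints are joined by a path $q^\flat$ that has an encounter and satisfies $A(q^\flat)\le A_{\rm lin}+C\varepsilon^2W^2\tau$.*

*(b) Suppose a path in the box joins them, has an encounter in the middle of $I$, and has action at most $A(q^\flat)$. Then they are joined by a regularized solution on $I$ that has an encounter and no greater action.*

*Proof.* Let $E$ be the integral of the squared deviation of $\dot\eta$ from its mean. Since $|\nabla U'|\le C\rho^{-2}$, the $\eta$ part of the action exceeds $A_{\rm lin}$ by an amount between
$$E/4-C\tau^3/\rho^4\qquad\text{and}\qquad E+C\tau^3/\rho^4.\tag{6.3}$$
By (6.1), these error terms and the coupling between $\xi$ and $\eta$ contribute $o(\varepsilon^2W^2\tau)$. From now on we subtract $A_{\rm lin}$ and divide the action by $\varepsilon_i^2W^2\tau$.

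In scaled units, let $\xi_*$ be the constant speed broken line through $0$ with the given ends, and let $E_*$ be its kinetic action. It is the unique minimizer of the kinetic action among paths through $0$. For large $M$, its vertex is far from the ends of $I$.

Follow $\xi_*$ with $\eta$ uniform, and replace the part near the vertex by a centered encounter. This defines $q^\flat$. By (A.2), its normalized action is at most $E_*+o_\Lambda(1)+o(1)$, where $o_\Lambda(1)\to0$ as $\Lambda\to\infty$. This proves (a).

For (b), let $J$ be the interval of the given encounter. Minimize the action over paths in the box with the given ends that are long arcs on $J$, now allowing the scaled endpoints to lie in the larger set $\Gamma_{\kappa/2}$.

Take any such path with action at most $A(q^\flat)$. Replace its long arc by the constant speed broken line through $0$. By (A.2) and (6.3), the resulting curve passes through $0$ and has kinetic action at most $E_*+o_\Lambda(1)+o(1)$. By compactness and uniqueness it is uniformly close to $\xi_*$, and the vertex of $\xi_*$ is close to its zero in $J$. Also, by (6.3), $\eta$ is close to uniform motion.

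This applies both to the given path and to the minimizer. So their values of $\xi$ at the ends of $J$ are close, and the minimizer's values lie in the interior of $\Gamma_{\kappa/2}$. The box constraint is inactive, and $\xi\ne0$ outside $J$. The first variation shows that the minimizer solves Newton's equations outside $J$, with matching momenta at the ends of $J$. It is therefore a regularized solution on $I$.

As $\varepsilon\to0$, its $\xi$ part approaches a Kepler hyperbola that is indirect on $J$. Slide $J$ until it is centered at the vertex of $\xi_*$. The two endpoints remain nonzero and never lie on opposite rays, so the arc remains indirect. In the final position (6.2) holds. By local uniqueness, the solution has an encounter there. ∎

### 6.3. Proof of Lemma 2.3

Call a path from $-Ta$ to $Tb$ *admissible* if it meets the ball $\|q\|\le3R_0/2$ and has encounters in the order given by a word of the itinerary, starting at times $s_k$ with
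$$s_{k+1}-s_k\ge\kappa\varepsilon\|q(s_k)\|^2 .$$
These conditions are closed, and the encounters are disjoint.

If $F\le0$, then Lemma 3.3(a) gives $R_k:=\|q(s_k)\|\asymp\langle s_k\rangle$. Counting the encounters in dyadic time intervals gives $\sum R_k\le C\varepsilon^{-1}\log(1/\varepsilon)$. Hence
$$\sum_k\varepsilon^2W_k^2\tau_k=\Lambda\varepsilon^3\sum_kR_k\le C\varepsilon^2\log(1/\varepsilon)=o(\varepsilon^{3/2}).\tag{6.4}$$
By Lemma 2.2(b), the same estimate holds for the touches of an almost minimal chain.

**Step 1. Straightness near an encounter.** Suppose a path satisfies Lemma 2.2(a),(b) and minimizes the action on a leg. On a subinterval of duration $u$, keep $\eta$ fixed. Compare $\xi$ with the linear function having the same ends, perturbed as in Lemma 3.1.

The massive bodies move by only $O(\varepsilon^2)$ times the change of $\xi$. So $H=\int|\dot\xi-\operatorname{mean}\dot\xi|^2$ satisfies
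$$H\le Cu^{1/3}+Cu\rho^{-2}\big(\sqrt{uH}+u^{2/3}\big).$$
Since $u\le CR$, this gives $H\le Cu^{1/3}$. By Lemma 3.2, the mean of $\dot\xi$ over the first or last $u$ units of time differs from its mean over the leg by $O(u^{-1/3})$. For $u\ge\tau$ this is $O(W\Lambda^{-1/3})$.

Lemma 3.3(a) also shows that $\eta$ moves by $O(\varepsilon^{1/2}\rho)$ in time $2M\tau$. Finally, $M\tau$ is negligible compared with the duration of a leg.

**Step 2. From chains to admissible paths.** Take a minimal chain. Choose $\kappa$ much smaller than the constants in Lemma 2.2. By Step 1, the hypotheses of Lemma 6.1 hold on each interval $[t_k-M\tau_k,\,t_k+M\tau_k]$.

On this interval the chain has action at least $A_{\rm lin}-o(\varepsilon^2W_k^2\tau_k)$, by (6.3). Replace it by $q^\flat$, for every $k$. The result is admissible, and by (6.4) the action has increased by $o(\varepsilon^{3/2})$. So there is a minimizer $q^*$ among admissible paths, and $F(q^*)<0$.

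**Step 3. From admissible paths to chains.** On each encounter of $q^*$ keep $\eta$, and replace the scaled $\xi(t)$, $|t|\le1$, by $|t|^{2/3}\xi(\operatorname{sign}t)$. This produces a chain. By (6.4) and Step 2, the chain is almost minimal.

Lemmas 2.1 and 2.2 therefore apply to it. They show that the ball constraint, the spacing constraints and the first line of (6.2) hold for $q^*$ with a definite margin. They also show that the massive bodies of $q^*$ stay separated.

Between encounters, $q^*$ minimizes the action with fixed ends. By Marchal's theorem it is a collision-free solution there.

**Step 4. Removing the corners.** Let $I$ be the interval of length $2M\tau$ centered at an encounter of $q^*$. By Step 1, the scaled values of $\xi$ at its ends are
$$\pm M\big(\omega_k^\pm/W+O(1/(\kappa M))+O(\Lambda^{-1/3})+o(1)\big).$$
By Lemma 2.2(c) they lie in $M\Gamma_{4\kappa}$, and the path lies in the box.

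Because of the margins in Step 3, replacing $q^*|_I$ by $q^\flat$ preserves admissibility. Hence $A(q^*|_I)\le A(q^\flat)$. By Lemma 6.1(b), we can replace $q^*|_I$ by a regularized solution and still have an admissible minimizer.

Do this for each encounter in turn. The intervals $I$ are disjoint, and their ends lie between encounters, where every minimizer is smooth. The final path is thus a regularized solution. Its energy is $1/2$ because the duration of its tails is free.

The start of an encounter near time $0$ provides the point required in the lemma. ∎

## Appendix A. Kepler motion

### A.1. Regularization

We use the Sperling–Burdet equations [Sp]. For $\ddot\xi=-G\xi/r^3+f$, where $r=|\xi|$, put $dt=r\,ds$ and
$$h=\tfrac12|\dot\xi|^2-G/r,\qquad \mathbf e=|\dot\xi|^2\xi-(\xi\cdot\dot\xi)\dot\xi-G\xi/r .$$
Then, in any dimension,
$$\begin{aligned}\xi''&=2h\xi-\mathbf e+r^2f,& r''&=2hr+G+r\,\xi\cdot f,\\ h'&=\xi'\cdot f,&\mathbf e'&=2(\xi'\cdot f)\xi-(\xi\cdot f)\xi'-(\xi\cdot\xi')f .\end{aligned}\tag{A.1}$$
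Together with the equations for $\eta$, this system is smooth through collisions, and collisions are isolated. The action $\int(hr+2G)\,ds$ is smooth as well.

At a collision $\xi=\xi'=0$, $r=r'=0$ and $|\mathbf e|=G$, while $h$ is free. So collision states depend on $2m-d$ parameters, or $2m-d-1$ at fixed total energy.

Suppose the massive bodies stay separated. Near a collision $f=O(r)$, and $h$ is bounded above by conservation of energy. Hence $\dot h=\dot\xi\cdot f$ is bounded. The regularized solution therefore continues as long as this separation persists.

### A.2. Indirect arcs

Let $\xi^\pm$ be nonzero and not on opposite rays. Put
$$\alpha_\pm=\tfrac12\big(|\xi^-|+|\xi^+|\pm|\xi^+-\xi^-|\big)>0.$$
By Lambert's theorem in Hamilton's form (see [Al]), for each energy $h>0$ there is one *indirect* Kepler arc joining them. It sweeps an angle greater than $\pi$, or it bounces off the center when $\xi^\pm$ lie on one ray. Its abbreviated action is
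$$w(h)=\Big(\int_0^{\alpha_+}+\int_0^{\alpha_-}\Big)\sqrt{2h+2G/r}\;dr,$$
and its duration is $w'(h)$.

The function $w$ is strictly concave in $h$. It is smooth in the endpoints, even when they coincide, because it is even in $|\xi^+-\xi^-|$. So for small $G$ and endpoints in a compact set, there is a unique indirect hyperbolic arc of duration $2$. Its action satisfies
$$\max_h\,\big(w(h)-2h\big)\ \ge\ \tfrac14\big(|\xi^-|+|\xi^+|\big)^2,\tag{A.2}$$
and the difference between the two sides tends to zero with $G$.

The initial velocity is minus the $\xi^-$-gradient of this action, so it is smooth in the endpoints. Thus the regularized map from the initial velocity to $\xi^+$ has a smooth right inverse, and its derivative is invertible.

### A.3. Calibrations

For $0\le c\le1$ and $0\le\phi\le2\pi$ put
$$g_c(u)=\int_0^u2\sqrt{c^2v^2+2}\;dv,\qquad \mathcal B_c(r,\phi)=cr\sin^2\tfrac\phi2-g_c\big(\sqrt r\cos\tfrac\phi2\big).$$
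Use the Levi-Civita coordinates $\sqrt r\,(\cos\frac\phi2,\sin\frac\phi2)$. A direct computation shows that $\mathcal B_c$ increases with $\phi$ and satisfies $|\nabla\mathcal B_c|^2=c^2+2/r$ in the metric $dr^2+r^2d\phi^2$. Its second term alone satisfies the corresponding inequality.

Consider a piece of a model path with $y\ne0$. Let $\phi(t)$ vary no faster than $(y/|y|,\chi)$ does in $S^{d-1}\times\mathbb R$. Then the increments along this piece satisfy
$$\big|\Delta\,\mathcal B_c(|y|,\phi)\big|\le\mathcal A_c,\qquad\big|\Delta\,g_c\big(\sqrt{|y|}\cos\tfrac\phi2\big)\big|\le\mathcal A_c.\tag{A.3}$$
Both functions vanish at $y=0$, so the angle may be reset freely at a zero of $y$.

Finally, $cu^2\le g_c(u)\le cu^2+2\sqrt2\,u$ for $u\ge0$. Hence
$$-cr\cos\phi-3\sqrt r\le\mathcal B_c(r,\phi)\le-cr\cos\phi\qquad(0\le\phi\le\pi).\tag{A.4}$$
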